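\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\mean}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\bern}{\mathsf{Bern}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Half}{\mathsf{Half}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Round-robin thinning for spatial point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact draws from a repulsive point process are usually obtained by
coupling from the past. For the Strauss process on a general metric
space, Huber showed that $O(n\ln n)$ events suffice when $c<2$, where
$n$ is the mean size of the dominating Poisson process and $c$ bounds
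the mean number of its points that block a given location. Here a
different perfect sampler is shown to need only $O(n)$ events, with an
exponential tail, for every $c<e$. The bound holds for all repulsive
pairwise interactions, of any range and with no assumption on the
geometry, and $e$ cannot be replaced by a larger constant unless
$\mathrm{NP}=\mathrm{RP}$. The sampler thins a Poisson process, making
each decision by searching the branches of a random tree in rotation.
On graphs of bounded degree, the same search samples hard core
marginals exactly in constant expected time up to the uniqueness
threshold, which answers a question of Chen, Chen, Liu and Zhang. For
finite range interactions in Euclidean space, a variant runs in linear
time whenever strong spatial mixing holds.
\end{abstract}

\section{Introduction}

Pairwise interaction processes, such as the Strauss process
\cite{kellyr,strauss}, are the standard models for point patterns with
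repulsion. Their normalizing constants are intractable, so they are
studied by simulation, and preferably by perfect simulation, where the
output has exactly the target distribution. Two numbers govern the
cost. The first is the mean number $n$ of points in the dominating
Poisson process. The second is the largest mean number $c$ of these
points that block a given location. In the usual Strauss notation,
$n=\beta_1\lambda(S)$ and $c=\beta_1(1-\beta_2)r$.

Huber \cite{huber2012} analyzed the dominated coupling from the past
method of Kendall and M{\o}ller \cite{kendallm}. He proved that it uses
$O(n\ln n)$ events when $c<1$, and that adding a swap move extends this
to $c<2$. His theorem assumes nothing about the geometry of the space,
and in that generality it appears to be still the best guarantee for
perfect simulation. Other perfect samplers for low intensities are
given in \cite{ferrarifg,guoj}.

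More is known for finite range interactions on boxes in $\mathbf R^d$.
There Anand, G\"obel, Pappik and Perkins \cite{anandgpp} turn strong
spatial mixing into a perfect sampler. Its expected time is $O(n)$ for
hard spheres and $n(\ln n)^{O(1)}$ for other interactions, including
the Strauss interaction. Strong spatial mixing was proved by Michelen
and Perkins \cite{mpanalytic,mpconnective,mpssm} for $c<e$, and more
generally up to a bound given by a connective constant. G\"obel et al.\
\cite{gobeljmpps} recently proved it up to a spectral threshold. The
sampler of \cite{anandgpp} needs both the finite range and the slow
volume growth of Euclidean space. When either is missing, the samplers
that reach $c<e$ are approximate
\cite{friedrichgkkp,gobeljmpps,kuchukovavz}. For instance, the
birth--death chain analyzed in \cite{kuchukovavz} is run for $O(n^2)$
events.

This paper shows that neither assumption is needed. For every repulsive
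pairwise interaction with $c<e$, an exact draw can be made with $O(n)$
events, and the implied constant depends on $c$ alone. The result
extends to the connective constant bound, and the constant $e$ is
optimal. The algorithm is not coupling from the past, and nothing new
is claimed about the swap chain itself.

The algorithm is assembled from known parts. A Gibbs process is a
sequential thinning of a Poisson process \cite{hofertemmelh,lasto}. The
thinning probabilities obey a recursion of Michelen and Perkins
\cite{mpanalytic}, modeled on that of Weitz \cite{weitz}. Sampling a
marginal through random recursive calls is the idea of Anand and Jerrum
\cite{anandj}. The difficulty is that the tree of calls is
supercritical once $c>1$. The new step is Lemma~\ref{LEM:key}: if the
calls are advanced in rotation, then contraction of the recursion alone
gives the total work an exponential tail, however fast the tree grows.

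Section~\ref{SEC:process} describes the thinning and the recursion.
Section~\ref{SEC:search} gives the search procedure.
Section~\ref{SEC:runtime} bounds its running time and shows that $e$ is
optimal. Section~\ref{SEC:geometry} treats graphs of bounded degree and
Euclidean space, where larger intensities can be reached.

\section{Repulsive point processes}\label{SEC:process}

Let $S$ be a Borel subset of a complete separable metric space with
metric $\rho$, and let $\lambda$ be a finite diffuse measure on $S$.
Fix $\beta_1>0$ and a symmetric measurable function
$\varphi:S\times S\to[0,1]$. The target distribution $\pi$ has density
proportional to
\[
\beta_1^{\#x}\prod_{\{v,w\}\subseteq x}\varphi(v,w)
\]
with respect to the Poisson process of intensity $\lambda$, the product
being over pairs of distinct points. Write $\varphi_v=\varphi(v,\cdot)$
and $\varphi_x=\prod_{v\in x}\varphi_v$, and set
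\[
\nu=\beta_1\lambda,\qquad n=\nu(S),\qquad
c=\sup_{v\in S}\int(1-\varphi_v)\,\der\nu .
\]
The Strauss model has $\varphi(v,w)=\beta_2$ when $\rho(v,w)\le R$, and
$\varphi(v,w)=1$ otherwise. In that case $c=\beta_1(1-\beta_2)r$, where
$r=\sup_v\lambda(B(v,R))$ and $B(v,R)$ is the closed ball in $S$.

Call a measurable function $h:S\to[0,1]$ a \emph{weight}. Let $\pi_h$
be the target distribution with $\nu$ replaced by $h\nu$, and put
\[
Z(h)=\sum_{k\ge0}\frac1{k!}\int_{S^k}\prod_i h(v_i)
\prod_{i<j}\varphi(v_i,v_j)\,\der\nu^k,
\qquad p(v,h)=\frac{Z(h\varphi_v)}{Z(h)} .
\]
Then $1\le Z(h)\le e^n$, and $p(v,h)=\mean[\varphi_X(v)]$ for
$X\sim\pi_h$. In words, $p(v,h)$ is the chance that $X$ does not block
a birth at $v$.

A \emph{ranking} is a measurable $\sigma:S\to\mathbf R$ with
$\nu(\sigma=t)=0$ for all $t$. For Lebesgue measure on $\mathbf R^d$, a
coordinate or the distance to a fixed point will do. On any space, a
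ranking is obtained by giving each point an independent uniform label,
that is, by passing to $S\times[0,1]$. This changes neither $n$ nor
$c$, and the labels are erased at the end.

\subsection{A recursion for the blocking probability}

The following identity is essentially that of Michelen and Perkins
\cite{mpanalytic}.

\begin{lemma}\label{LEM:peel}
Let $h$ and $a$ be weights, let $\sigma$ be a ranking, and set
$h_t=h\,(1-a\ind(\sigma<t))$. For $t\in[-\infty,\infty]$,
\[
\frac{Z(h_t)}{Z(h)}=e^{-I(t)},\qquad\text{where }
I(t)=\int_{\sigma(w)<t}h(w)a(w)\,p(w,h_{\sigma(w)})\,\nu(\der w).
\]
\end{lemma}

\begin{proof}
Almost every tuple $(v_1,\ldots,v_k)$ has distinct ranks. For such a
tuple, telescoping in order of rank gives
\[
1-\prod_i\bigl[1-a(v_i)\ind(\sigma(v_i)<t)\bigr]
=\sum_{i:\,\sigma(v_i)<t}a(v_i)
\prod_{j\ne i}\bigl[1-a(v_j)\ind(\sigma(v_j)<\sigma(v_i))\bigr].
\]
Insert this in the series for $Z$. By symmetry,
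\[
Z(h)-Z(h_t)=\int_{\sigma(w)<t}h(w)a(w)Z(h_{\sigma(w)}\varphi_w)\,\nu(\der w)
=\int_{-\infty}^tZ(h_s)\,\der I(s).
\]
The function $I$ is bounded, nondecreasing and continuous. So
$Z(h_t)e^{I(t)}$ is constant, by the product rule for Stieltjes
integrals.
\end{proof}

Choose rankings $\sigma_v$, $v\in S$, with $\sigma_v(w)$ jointly
measurable. They may all be the same. Let
$h_{v\to w}(u)=h(u)\varphi(v,u)$ if $\sigma_v(u)<\sigma_v(w)$, and
$h_{v\to w}(u)=h(u)$ otherwise. Lemma~\ref{LEM:peel} with
$a=1-\varphi_v$ and $t=\infty$ gives
\begin{equation}\label{EQN:recursion}
p(v,h)=\exp\biggl(-\int h(w)\bigl(1-\varphi(v,w)\bigr)\,
p(w,h_{v\to w})\,\nu(\der w)\biggr).
\end{equation}
In particular, $p(v,h)\ge e^{-c}$.

\subsection{Thinning the dominating process}

Fix a ranking $\sigma$, a weight $h$ and a measurable window
$A\subseteq S$. For a configuration $x$, let
$h_{x,t}=h\varphi_x\,(1-\ind_A\ind(\sigma<t))$. The procedure
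$\Scan(A,h)$ draws a Poisson process $D$ of intensity $\nu$ on $A$ and
starts from $x=\varnothing$. It visits the points $v\in D$ in
increasing order of rank, and adds $v$ to $x$ with probability
\begin{equation}\label{EQN:accept}
h(v)\,\varphi_x(v)\,p(v,h_{x,\sigma(v)}).
\end{equation}
This is the thinning of Hofer-Temmel and Houdebert \cite{hofertemmelh}
and of Last and Otto \cite{lasto}.

\begin{lemma}\label{LEM:scan}
The output of $\Scan(A,h)$ is distributed as $X\cap A$, where
$X\sim\pi_h$.
\end{lemma}

\begin{proof}
While the state is $x$, accepted points arrive as a Poisson process
with intensity \eqref{EQN:accept} relative to $\nu$. Apply
Lemma~\ref{LEM:peel} to $h\varphi_x$ with $a=\ind_A$. It shows that the
chance of no acceptance between ranks $t$ and $t'$ is
$Z(h_{x,t'})/Z(h_{x,t})$. An acceptance at a point $v$ of rank $t'$
contributes the density
$h(v)\varphi_x(v)Z(h_{x\cup\{v\},t'})/Z(h_{x,t'})$. These factors
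telescope. So the output $x=\{v_1,\ldots,v_k\}$, listed by rank, has
density
\[
\prod_ih(v_i)\prod_{i<j}\varphi(v_i,v_j)\,
\frac{Z(h\varphi_x\ind_{S\setminus A})}{Z(h)}
\]
relative to $\nu^k$. This is also the density of $X\cap A$.
\end{proof}

\section{Perfect simulation by round-robin search}\label{SEC:search}

To run $\Scan$, it is enough to be able to draw from $\bern(p(v,h))$.
The right side of \eqref{EQN:recursion} is the chance that a thinned
Poisson process is empty, a device familiar from the exact simulation
of diffusions \cite{beskospr}. This suggests the following
\emph{blocking tree}.

A node of \emph{type} $(v,h)$ draws a Poisson process of
\emph{candidates} with intensity $(1-\varphi_v)\nu$. For the Strauss
model, this is intensity $\beta_1(1-\beta_2)\lambda$ on $B(v,R)$. Each
candidate $w$ is kept with probability $h(w)$, and then becomes a child
of type $(w,h_{v\to w})$. Once the root is fixed, a type is determined
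by the locations along the path from the root, and this gives the types
a measurable structure. A node is to be \emph{free} when none of its
children is free, and \emph{blocked} otherwise. The tree can be
infinite, so this rule needs some care.

It costs nothing to treat a general multitype branching process. A node
of type $y$ has a random finite list of children with types
$y_1,\ldots,y_m$. The law of the list depends only on $y$, and given
the list, the subtrees are independent. For a measurable function $q$
from types to $[0,1]$, put
\[
Fq(y)=\mean_y\prod_{i=1}^m\bigl(1-q(y_i)\bigr).
\]
For the blocking tree, equation \eqref{EQN:recursion} says that $p=Fp$.

\subsection{Updating the tree}

The obvious way to evaluate a node is to evaluate its children one
after another, stopping at the first free one. This is not good enough.
With a single type and Poisson($c$) offspring, $p=e^{-cp}$, and Wald's
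identity shows that $(1-p)/p$ children are examined on average. This
number reaches $1$ already at $c=2\ln2$.

Instead, let each node keep a queue of its undecided children. A call
to $\Step$ at an undecided node does the following.
\begin{itemize}
\item On the first call, the node is \emph{opened}: its children are
generated and placed in its queue.
\item On a later call, the first child is taken from the queue and
$\Step$ is called on it once. If that child has now been declared free,
the node is declared blocked. If the child is still undecided, it goes
to the back of the queue.
\item In either case, if the node is undecided and its queue is now
empty, the node is declared free.
\end{itemize}
The search calls $\Step$ at the root until the root is decided. Let $T$
be the number of these calls. Each of them opens exactly one node.

For the analysis, suppose that the whole tree is drawn in advance. Let
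$T_i$ be the value of $T$ for the subtree of the $i$th child of the
root, searched on its own. Let $\tau_i$ be the least $T_j$ over those
$j\ne i$ whose search ends with the answer free, where
$\min\varnothing=\infty$. In each pass through the queue, every
undecided child receives one call, and the root is decided by pass
$\tau_i$ at the latest. Hence
\begin{equation}\label{EQN:robin}
T\le1+\sum_{i=1}^m\min(T_i,\tau_i).
\end{equation}

\subsection{Correctness of the search}

Say that no node is $0$-free or $0$-blocked. A node is $(k+1)$-free if
all of its children are $k$-blocked, and $(k+1)$-blocked if some child
is $k$-free. By induction, the two properties are exclusive, and each
persists as $k$ grows. Call a node \emph{$k$-settled} if it has one of
them. These are the losing and winning positions in the Galton--Watson
games of Holroyd and Martin \cite{holroydm}. With a single type and
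Poisson offspring, the threshold $e$ for the root to be settled goes
back to Karp and Sipser \cite{karps}.

Define $W_0=0$ and $W_{k+1}=1+m\sum_iW_{k,i}$, where $W_{k,i}$ is $W_k$
for the $i$th subtree.

\begin{lemma}\label{LEM:correct}
The root is $k$-settled with probability $1-|F^k1-F^k0|$, and in that
case $T\le W_k$. If $F^k1-F^k0\to0$ and $p=Fp$, then the search from
type $y$ stops almost surely, and answers free with probability $p(y)$.
\end{lemma}

\begin{proof}
By induction on the order of the declarations, a node declared free is
$k$-free for some $k$, and likewise for blocked. Next, use induction on
$k$. If the root is $(k+1)$-free, then all its children are
$k$-settled, so $T\le1+\sum_iW_{k,i}$. If child $j$ is $k$-free, its
search answers free within $W_{k,j}$ calls, so $T\le1+mW_{k,j}$. Either
way, $T\le W_{k+1}$.

Let $\underline p_k$ be the chance of being $k$-free, and
$\overline p_k$ the chance of not being $k$-blocked. Then
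$\underline p_0=0$, $\overline p_0=1$,
$\underline p_{k+1}=F\overline p_k$ and
$\overline p_{k+1}=F\underline p_k$. So
$\overline p_k-\underline p_k=|F^k1-F^k0|$. Since $F$ reverses order,
$\underline p_k\le p\le\overline p_k$. The chance of the answer free is
therefore $\lim_k\underline p_k=p$.
\end{proof}

\emph{Round-robin thinning} on a window $A$ is $\Scan(A,1)$, with the
factor $p$ in \eqref{EQN:accept} supplied by a fresh search for each
point of $D$.

\section{Bounding the running time}\label{SEC:runtime}

As in \cite{huber2012}, time is first measured in events. Here an
\emph{event} is the generation of one random point, either a point of
$D$ or a candidate in a tree. To allow for the geometry of $S$, set
\[
V_k=\sup_{v_0}\int_{S^k}\prod_{j=1}^k\biggl[
\bigl(1-\varphi(v_{j-1},v_j)\bigr)
\prod_{\substack{0\le i\le j-2\\
\sigma_{v_i}(v_j)<\sigma_{v_i}(v_{i+1})}}\varphi(v_i,v_j)
\biggr]\nu(\der v_1)\cdots\nu(\der v_k).
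\]
Note that $V_1=c$ and $V_k\le c^k$.

\begin{theorem}\label{THM:runtime}
Suppose $c<e$, which for the Strauss process reads
$\beta_1(1-\beta_2)r<e$. Then round-robin thinning on $A$ stops almost
surely, and its output is distributed exactly as $X\cap A$ with
$X\sim\pi$. The number $\mathcal N$ of events satisfies
\begin{equation}\label{EQN:runtime}
\prob(\mathcal N>N)\le2\exp\bigl(\beta_1\lambda(A)-\alpha N\bigr)
\qquad\text{for all }N\ge0,
\end{equation}
where $\alpha>0$ depends only on $c$.

The same holds if $V_k<e^k$ for some $k$, with $\alpha$ depending only
on $c$, $k$ and $V_k$.
\end{theorem}

Integrating \eqref{EQN:runtime} with $A=S$ gives
$\mean[\mathcal N]\le(n+2)/\alpha$. So the constant $2$ in Theorem~4.1
of \cite{huber2012} becomes $e$, and the factor $\ln n$ disappears. The
cost of sampling a window does not depend on the size of $S$. The
algorithm does not need to know $\alpha$ or any mixing rate.

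When distances are rankings, take $\sigma_v=\rho(v,\cdot)$. Then
$\inf_kV_k^{1/k}=\beta_1\Delta_\phi$, where $\Delta_\phi$ is the
potential-weighted connective constant of \cite{mpconnective} for the
potential $\phi=-\ln\varphi$. The theorem therefore covers all
$\beta_1<e/\Delta_\phi$, for interactions of arbitrary range.

The proof rests on the following lemma about general branching
processes. Throughout, $\|\cdot\|$ is the supremum norm over types.

\begin{lemma}\label{LEM:key}
Let $b\ge1$ and let $K$ be a positive integer. Suppose that
\begin{align}
\mean_y\binom mj&\le b^j&&\text{for all $y$ and all $j\ge1$},
\label{EQN:moments}\\
\|F^Kq-F^Kq'\|&\le\tfrac12\|q-q'\|&&\text{for all $[0,1]$-valued $q,q'$}.
\label{EQN:contract}
\end{align}
Then there is $\theta>0$, depending only on $b$ and $K$, such that
$\mean_y[e^{\theta T}]\le2$ for all $y$.
\end{lemma}

The reason is visible in \eqref{EQN:robin}. A slow child is followed
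for long only if none of its siblings is quickly found to be free. Up
to a small error, this means that the slow child decides the value of
its parent. The mean number of such children is given by the derivative
of $F$, and not by the mean number of offspring.

\begin{proof}[Proof of Lemma~\ref{LEM:key}]
By \eqref{EQN:contract}, $F$ has a unique fixed point $p$, and
Lemma~\ref{LEM:correct} applies. By \eqref{EQN:moments},
$\mean_y[m]\le b$, $\mean_y[m(m-1)]\le2b^2$, and
\begin{equation}\label{EQN:higher}
\mean_y\sum_{j\ge2}\binom mjz^j\le2b^2z^2
\qquad\text{for }0\le z\le1/(2b).
\end{equation}

\emph{The linearization}. Define the positive linear operator
\[
Lf(y)=\mean_y\sum_{i=1}^mf(y_i)\prod_{j\ne i}\bigl(1-p(y_j)\bigr).
\]
Expanding the product in $F$ around $p$ and using \eqref{EQN:higher}
gives $Fq=p-L(q-p)+O(\|q-p\|^2)$. Hence
$F^Kq=p+(-L)^K(q-p)+O(\|q-p\|^2)$. In \eqref{EQN:contract} take
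$q=(1-t)p+t$ and $q'=(1-t)p$, divide by $t$, and let $t\downarrow0$.
This gives $L^K1\le1/2$. Also $L1\le b$, so $H=\sum_{k\ge0}L^k1$
satisfies
\begin{equation}\label{EQN:H}
1\le H\le\Gamma:=2Kb^K,\qquad LH=H-1 .
\end{equation}
Set $\varepsilon=1/(8b^2\Gamma)$ and $\delta=1/(8b^2\Gamma^2)$.

\emph{A crude tail bound}. Since $\mean_y[m^2]\le3b^2$, induction gives
$\mean_y[W_k]\le(4b^2)^k$. Use Lemma~\ref{LEM:correct} with $k=jK$,
together with \eqref{EQN:contract} and Markov's inequality, to get
\[
\prob_y(T>s)\le2^{-j}+(4b^2)^{jK}/s .
\]
So there is $s\ge1$, depending only on $b$ and $K$, with
$\prob_y(T>s)\le\varepsilon$ for all $y$. Define $\theta$ by
$b(e^{\theta s}-1)=\delta/8$. Then $e^\theta\le1+\delta/8$.

\emph{The exponential moment}. Let
$\psi_k(y)=\mean_y[e^{\theta\min(T,k)}]-1$. The claim is that
$\psi_k\le\delta H$ for all $k$. This holds for $k=0$. Assume it for
$k$, and put
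\[
Y_i=e^{\theta\min(T_i,k)}-1,\qquad
Y_i'=e^{\theta\min(T_i,\tau_i,k)}-1 .
\]
Then $0\le Y_i'\le Y_i$ and $Y_i'\le(e^{\theta s}-1)+Y_i\ind(\tau_i>s)$.
By \eqref{EQN:robin}, $\min(T,k+1)\le1+\sum_i\min(T_i,\tau_i,k)$.
Therefore
\begin{equation}\label{EQN:expand}
e^{\theta\min(T,k+1)-\theta}\le\prod_i(1+Y_i')
\le1+m(e^{\theta s}-1)+\sum_iY_i\ind(\tau_i>s)
+\sum_{\#I\ge2}\prod_{i\in I}Y_i,
\end{equation}
where $I$ runs over subsets of $\{1,\ldots,m\}$.

The second term on the right has mean at most $\delta/8$. For the other
two, condition on the types of the children. The $Y_i$ are then
independent, with means $\psi_k(y_i)\le\delta\Gamma\le1/(2b)$. By
\eqref{EQN:higher}, the last term has mean at most
$2b^2\delta^2\Gamma^2=\delta/4$.

For the third term, note that $\tau_i$ depends only on the other
subtrees, so it is conditionally independent of $Y_i$. The chance that
child $j$ answers free within $s$ calls lies between
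$p(y_j)-\varepsilon$ and $p(y_j)$. Hence
\[
\prob(\tau_i>s\mid y_1,\ldots,y_m)
\le\prod_{j\ne i}\bigl(1-p(y_j)\bigr)+(m-1)\varepsilon .
\]
By \eqref{EQN:H}, the third term has mean at most
\[
L\psi_k+2b^2\varepsilon\delta\Gamma\le\delta(H-1)+\delta/4 .
\]

Altogether, the right side of \eqref{EQN:expand} has mean at most
$1+\delta H-3\delta/8$, which is at most $2$. Multiplying by
$e^\theta\le1+\delta/8$ adds at most $\delta/4$. So
$\psi_{k+1}\le\delta H$, and the claim follows. By monotone
convergence, $\mean_y[e^{\theta T}]\le1+\delta\Gamma\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:runtime}]
The first statement is the case $k=1$ of the second.

\emph{One search}. In the blocking tree, $m$ is Poisson with mean at
most $c$, so \eqref{EQN:moments} holds with $b=\max(1,c)$. Also
$Fq=e^{-Mq}$, where
\[
Mq(v,h)=\int h(w)\bigl(1-\varphi(v,w)\bigr)q(w,h_{v\to w})\,\nu(\der w).
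\]
Writing out the iterates and using $h\le1$ gives $M^k1\le V_k$. Hence
$M^{ik}1\le V_k^{\,i}$ for all $i$.

Contraction is checked on square roots, as in
\cite{mpanalytic,mpconnective}. The function $t\mapsto e^{-t^2/2}$ has
Lipschitz constant $e^{-1/2}$. Together with the triangle inequality in
$L^2$, this gives
\begin{equation}\label{EQN:sqrt}
\bigl(\sqrt{Fq}-\sqrt{Fq'}\bigr)^2
\le e^{-1}\bigl(\sqrt{Mq}-\sqrt{Mq'}\bigr)^2
\le e^{-1}M\bigl[(\sqrt q-\sqrt{q'})^2\bigr].
\end{equation}
Moreover, $\|\sqrt{Fq}-\sqrt{Fq'}\|\le(c/2)\|q-q'\|$, because
$\sqrt{Fq}=e^{-Mq/2}$. Use this bound once and \eqref{EQN:sqrt} a
further $ik$ times. Since $|z-z'|\le2|\sqrt z-\sqrt{z'}|$ on $[0,1]$,
\[
\|F^{ik+1}q-F^{ik+1}q'\|\le c\,(V_k/e^k)^{i/2}\,\|q-q'\| .
\]
So \eqref{EQN:contract} holds with $K=ik+1$ for large $i$. Lemmas
\ref{LEM:correct} and \ref{LEM:scan} show that the output is exact.
Lemma~\ref{LEM:key} gives $\mean[e^{\theta T}]\le2$ for every search,
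whatever its root.

\emph{All the searches}. Let $J$ be the total number of nodes opened,
so that $\#D\le J$. Conditioning on $D$ and on the earlier searches,
\[
\mean[e^{\theta J}]\le\mean[2^{\#D}]=e^{\nu(A)} .
\]
Put $\kappa=1/(4c+2)$, and let $C$ count the candidates drawn in the
first $\lfloor\kappa N\rfloor$ openings. Given the past, each opening
draws a Poisson number of candidates with mean at most $c$. So
$\mean[e^C]\le e^{2c\kappa N}$. If $\mathcal N>N$, then either
$J>\kappa N$ or $C>(1-\kappa)N$. By Markov's inequality,
\[
\prob(\mathcal N>N)\le e^{\nu(A)-\theta\kappa N}+e^{-N/2}.
\]
This gives \eqref{EQN:runtime} with $\alpha=\min(\theta\kappa,1/2)$.
\end{proof}

\subsection{From events to operations}\label{SBS:operations}

Let $A=S$ and $n\ge1$. Give unit cost to real arithmetic, to drawing a
point and to evaluating $\varphi$. A search with $T$ openings and $C$
candidates reaches depth at most $T$. It therefore takes $O(T(T+C))$
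operations, plus $C+1$ evaluations of $\varphi_x$, where
$x\subseteq D$ is the current state of $\Scan$. By the argument just
given, $T+C$ has an exponential tail, uniformly given $D$ and the
earlier searches.

On a general space, evaluating $\varphi_x$ costs $O(\#D)$, so the
expected total is $O(n^2)$. This remains true if only draws from $\nu$
are available, and the candidates are found by thinning a fresh Poisson
process on all of $S$. In this model, an event of dominated coupling
from the past also needs a pass through the current configuration.

Now let $S$ be a cube in $\mathbf R^d$ with Lebesgue measure, and let
$\varphi=1$ at distances greater than $R$. Regard $d$, $\beta_1$ and
$R$ as fixed. Generate $D$ in order of its first coordinate, and store
$x$ in a grid of side $R$. In a search rooted at $v$, an evaluation of
$\varphi_x$ then involves only points of $D$ within distance
$(T+2\sqrt d)R$ of $v$. So for some $\alpha'>0$, the expected number of
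operations is
\[
O\Bigl(n+\mean\sum_{v,w\in D}e^{-\alpha'|v-w|}\Bigr)=O(n).
\]

\subsection{The constant $e$ is optimal}\label{SBS:hard}

Let $G=(V,E)$ be a graph with maximum degree at most $\Delta$, where
$\Delta\ge3$. Take $S=V\times[0,1]$, and let $\lambda$ be counting
measure times Lebesgue measure. Let the distance from $(v,s)$ to
$(w,t)$ be $|s-t|$ if $v=w$, be $1$ if $v$ and $w$ are adjacent, and be
$2$ otherwise. This is a metric. The Strauss process with $R=1$ and
$\beta_2=0$ has $c\le\beta_1(\Delta+1)$. Its occupied vertices follow
the \emph{hard core model}, in which an independent set $I$ has
probability proportional to $\beta_1^{\#I}$. Put
\[
\beta_*(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta .
\]

\begin{proposition}
Fix $c_0>e$. Unless $\mathrm{NP}=\mathrm{RP}$, no algorithm with
expected time polynomial in $\#V$ samples the occupied vertices of
every Strauss process of this form with $c\le c_0$.
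\end{proposition}

\begin{proof}
Since $(\Delta+1)\beta_*(\Delta)\to e$, there are $\Delta$ and a
rational $\beta_1>\beta_*(\Delta)$ with $\beta_1(\Delta+1)\le c_0$. A
sampler for all graphs of maximum degree at most $\Delta$ gives a fully
polynomial randomized approximation scheme for the hard core partition
function, by deleting one vertex at a time \cite{jerrumvv}. Sly and Sun
\cite{slys} proved that for $\beta_1>\beta_*(\Delta)$ there is no such
scheme on $\Delta$-regular graphs, unless $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Using the geometry of the space}\label{SEC:geometry}

\subsection{Graphs of bounded degree}

For the processes of Section~\ref{SBS:hard}, the search reaches the
hardness threshold at every degree. Perfect samplers running in
polynomial time follow from rapid mixing \cite{gobellmp}. Exact draws
of a single vertex in constant expected time were known for
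$\beta_1<1/(\Delta-1)$, and up to $\beta_*(\Delta)$ on graphs of
subexponential growth \cite{anandj,chenclz}.

\begin{theorem}\label{THM:graph}
Fix $\Delta\ge3$ and $\beta_1<\beta_*(\Delta)$. In the hard core model
on any graph of maximum degree at most $\Delta$, the state of a vertex,
given any feasible states of other vertices, can be drawn exactly in
$O(1)$ expected time. A whole configuration can be drawn exactly in
$O(\#V)$ expected time.
\end{theorem}

Chen, Chen, Liu and Zhang \cite{chenclz} ask whether the partition
function can be approximated in subquadratic time for all
$\beta_1<\beta_*(\Delta)$. Their Theorem~1.4 states that, in this
range, a perfect marginal sampler with $O(1)$ expected time yields
relative error $\epsilon$ in expected time
$\widetilde O((\#V)^{2-\zeta}\epsilon^{-2(1-\zeta)})$, for a constant
$\zeta\in(0,1)$. So Theorem~\ref{THM:graph} gives a positive answer.

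\begin{proof}[Proof of Theorem~\ref{THM:graph}]
Conditioning amounts to deleting the fixed vertices and the neighbors
of the occupied ones. For $v\in U\subseteq V$, let $\mu(v,U)$ be the
chance that $v$ is occupied in the graph induced by $U$. Let
$w_1,w_2,\ldots$ be the neighbors of $v$ in $U$, and let
$U_i=U\setminus\{v,w_1,\ldots,w_{i-1}\}$. Telescoping the partition
function gives Weitz's recursion \cite{weitz}: $\mu(v,U)$ is the value
of
\begin{equation}\label{EQN:weitz}
Q=\frac{\beta_1P}{1+\beta_1P},\qquad P=\prod_i(1-q_i),
\end{equation}
at $q_i=\mu(w_i,U_i)$.

Build a tree with three kinds of node. A \emph{vertex node} $(v,U)$ has
one child, a \emph{relay}. The relay has $m$ children, called
\emph{trials}, where $\prob(m=j)=\beta_1^j/(1+\beta_1)^{j+1}$. Each
trial has the vertex nodes $(w_i,U_i)$ as its children. Since
$\mean[(1-P)^m]=1/(1+\beta_1P)$, the map $F^3$ acts on vertex nodes by
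\eqref{EQN:weitz}, and $\mu$ extends to a fixed point of $F$. For a
relay, $\mean\binom mj=\beta_1^j$. So \eqref{EQN:moments} holds with
$b=\max(\Delta,\beta_1)$, and $F$ has Lipschitz constant at most $b$.

To check \eqref{EQN:contract}, use the potential
$\Phi(t)=\operatorname{artanh}\sqrt t$ of Li, Lu and Yin \cite{lily}.
Differentiation gives
$|\partial\Phi(Q)/\partial\Phi(q_i)|=\sqrt{Qq_i}$. At a vertex node
other than the root, there are at most $g=\Delta-1$ indices $i$. With
$t=g^{-1}\sum_iq_i$, the Cauchy--Schwarz and arithmetic--geometric mean
inequalities give
\[
\Bigl(\sum_i\sqrt{Qq_i}\Bigr)^2\le
\frac{g^2t\,\beta_1(1-t)^g}{1+\beta_1(1-t)^g}.
\]
The right side is less than $1$ exactly when
$\beta_1(g^2t-1)(1-t)^g<1$. This last expression is largest at $t=1/g$,
where it equals $\beta_1/\beta_*(\Delta)<1$. By compactness,
$\sum_i\sqrt{Qq_i}\le\gamma$ for some $\gamma<1$ that depends only on
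$\beta_1$ and $\Delta$. By the mean value theorem, $F^3$ contracts the
supremum distance in the coordinate $\Phi$ by the factor $\gamma$ on
these nodes.

After two or more applications of \eqref{EQN:weitz}, all values lie in
$[\beta_1(1+\beta_1)^{-\Delta-1},\,\beta_1/(1+\beta_1)]$, where $\Phi$
is bi-Lipschitz. So on vertex nodes other than the root, $F^{3k}$ has
Lipschitz constant $O(\gamma^k)$. Every node is at most three
generations above such nodes. Writing $F^K=F^iF^{3k}F^{i'}$ with
$i\le3$ and $i'\le2$ shows that $F^K$ has Lipschitz constant
$O(\gamma^{K/3})$. This gives \eqref{EQN:contract}.

By Lemmas \ref{LEM:correct} and \ref{LEM:key}, the search answers free
with probability $\mu(v,U)$, and $T$ has an exponential tail.
Membership in a set $U_i$ is decided from the path to the root and from
the fixed states at the vertex and its neighbors. So the search takes
$O(T^2)$ operations. Drawing the vertices one at a time gives the last
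statement.
\end{proof}

\subsection{Euclidean space}

Let $S$ be a cube in $\mathbf R^d$ with Lebesgue measure and $n\ge1$,
and let $\varphi=1$ at distances greater than $R$. Suppose there are
known constants $C_1,C_2>0$ such that, for all $v$, $\ell$ and weights
$h,h'$,
\begin{equation}\label{EQN:ssm}
|p(v,h)-p(v,h')|\le C_1e^{-C_2\ell}
\qquad\text{whenever $h=h'$ on $B(v,\ell)$}.
\end{equation}
Strong spatial mixing, as defined in \cite{anandgpp,mpssm}, gives a
bound of this form on the total variation distance between the two laws
of $X\cap B(v,R)$. So it implies \eqref{EQN:ssm}. By
\cite{gobeljmpps}, it holds for a translation invariant interaction of
finite range if the Fourier transform of $\beta_1(1-\varphi_0)$ has
infimum greater than $-1$. For the planar Strauss process, this
includes all $\beta_1(1-\beta_2)\pi R^2<7.55$.

\begin{theorem}\label{THM:euclid}
Under \eqref{EQN:ssm}, an exact draw from $\pi$ can be made with $O(n)$
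expected operations. The constant depends only on $d$, $\beta_1$, $R$,
$C_1$ and $C_2$.
\end{theorem}

This removes the logarithmic factors from the bound in \cite{anandgpp}.
The proof keeps $\Scan$, but replaces the search by a continuum version
of the lazy recursion of \cite{anandj}. Like \cite{anandgpp}, it uses a
Bernoulli factory. The one needed here is due to Huber
\cite{huber2016}: given $a>1$ and $\epsilon>0$ with $az\le1-\epsilon$,
it turns independent $\bern(z)$ draws into one $\bern(az)$ draw, using
at most $9.5a/\epsilon$ of them on average.

\begin{proof}
The output law of $\Scan$ is unchanged if $D$ has intensity $2\nu$ and
\eqref{EQN:accept} is halved. So it suffices to give a procedure
$\Half(v,h)$ that draws from $\bern(p(v,h)/2)$. In this proof, replace
$c$ by its upper bound $\beta_1(2R)^d$. Put
\[
\eta=\bigl[4+4\beta_1(2\ell+2R)^d\bigr]^{-1},
\]
and fix $\ell\ge R$ so large that $C_1e^{-C_2(\ell-R)}\le\eta e^{-c}/2$.

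Let $B=B(v,\ell)$ and $A=B(v,\ell+R)\setminus B$. For a configuration
$\xi\subseteq A$, put $f_\xi=p(v,h\ind_B\varphi_\xi)$. Conditioning on
the points outside $B$ shows that $p(v,h)=\mean[f_{X\cap A}]$ for
$X\sim\pi_h$. A $\bern(f_\xi)$ draw is made by sampling $X'$ from
$\pi_{h\ind_B\varphi_\xi}$ and then drawing from
$\bern(\varphi_{X'}(v))$. Rejection sampling from the Poisson process
on $B$ produces $X'$ in at most $e^{\nu(B)}$ expected attempts.

Since $\varphi_\xi=1$ on $B(v,\ell-R)$, condition \eqref{EQN:ssm} gives
$|f_\xi-f_\varnothing|\le\eta e^{-c}/2$. Also
$e^{-c}\le f_\varnothing\le1$. So for every $\xi$,
\[
\chi_\xi:=\frac{f_\xi-(1-\eta)f_\varnothing}{2\eta}
\in\Bigl[\frac{e^{-c}}4,\frac34\Bigr].
\]
A mixture of the available coins has success probability
$\frac12(1-f_\xi)+\frac12(1-\eta)f_\varnothing=\frac12-\eta\chi_\xi$.
Apply the factory with $a=2$ and $\epsilon=\eta e^{-c}/2$, take the
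complement, and apply the factory again with $a=1/(2\eta)$ and
$\epsilon=1/4$. The result is a $\bern(\chi_\xi)$ draw, made with a
bounded expected number of coins.

Now define $\Half(v,h)$. With probability $1-\eta$, it returns a
$\bern(f_\varnothing/2)$ draw. Otherwise it obtains $\xi$ from
$\Scan(A,h)$, run at intensity $2\nu$ with one call to $\Half$ for each
point, and returns a $\bern(\chi_\xi)$ draw. If the inner calls are
exact, then by Lemma~\ref{LEM:scan} the success probability is
\[
(1-\eta)f_\varnothing/2+\eta\,\mean[\chi_{X\cap A}]=p(v,h)/2 .
\]

The tree of calls, with its locations, does not depend on the weights
and can be drawn in advance. It is dominated by a Galton--Watson tree
whose offspring law has exponential moments and mean at most $1/2$. So
its size $J$ has an exponential tail. Replacing the calls at depth $k$
by exact coins gives an exact procedure, and this agrees with $\Half$
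except with probability at most $2^{-k}$. Hence $\Half$ is exact.

Given the tree of calls, the expected number of weight evaluations is
$O(J)$. Each takes $O(J)$ operations, plus one evaluation of the factor
$\varphi_x$ of the outermost $\Scan$ at a point within distance
$J(\ell+R)$ of the root. The grid argument of
Section~\ref{SBS:operations} now gives $O(n)$ expected operations.
\end{proof}

\section{Conclusions}

Searching the blocking tree in rotation makes the cost depend on the
branches that decide the answer, and not on all the branches present.
This gives perfect simulation with a linear number of events for every
repulsive pairwise interaction with $c<e$, and no larger constant is
possible in general unless $\mathrm{NP}=\mathrm{RP}$. The value of
$\alpha$ obtained from the proof is very small when $c$ is near $e$,
and no claim is made about speed in practice compared with the swap
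chain. The case $c=e$ is left open, as is the question of whether
dominated coupling from the past is itself fast for $2\le c<e$.

\end{document}
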